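\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\inv}{\mathrm{inv}}

\title[Monodromy Conjecture for Quiver Semi-Invariants]{The Strong Monodromy Conjecture for Quiver Semi-Invariants of Real Schur Roots}
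\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Bernstein--Sato polynomial of every semi-invariant of a quiver whose dimension vector is a real Schur root. We use it to prove Igusa's strong monodromy conjecture for these polynomials, and in particular for all linear free divisors arising from quivers.
\end{abstract}

\maketitle

\section{Introduction}

The strong monodromy conjecture predicts that the real part of every pole of a $p$-adic zeta function of a polynomial $f$ is a root of the Bernstein--Sato polynomial $b_f$ \cite{De,Ig}. Much of the early evidence came from relative invariants of prehomogeneous vector spaces, and the conjecture is a theorem for the irreducible reduced regular ones \cite{KSZ}. Real Schur roots of quivers give a large supply of reducible prehomogeneous spaces. These contain the quiver linear free divisors of \cite{BM}, and for wild quivers they usually have infinitely many orbits.

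For such spaces, even the polynomial $b_f$ has been available only in special cases. It was computed in type $A$ in \cite{Su}, by reflection functors for Dynkin and Euclidean quivers in \cite{Lo17}, and by slices for further families in \cite{Lo20}. For reductive linear free divisors its roots are symmetric about $-1$ \cite{GS}. Reflection functors are castling transformations, whose effect on $b$-functions and zeta functions is understood \cite{SO,Loe}. However, they exist only at sinks and sources, and for a wild quiver these reflections do not in general reduce a real Schur root to a simple root.

Here we treat all real Schur roots of all quivers. We give a product formula for $b_f$ in terms of the root system, and we prove the strong monodromy conjecture for every semi-invariant $f$, every $p$-adic field, every test function and every character. Denef's holomorphy conjecture for these polynomials follows as well. To our knowledge, neither the formula nor the conjectures were known in this generality.

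To reflect at an arbitrary vertex we first reverse arrows by a Fourier transform. This destroys the open orbit and the polynomial $f$. We therefore replace $b_f$ and the zeta function by two ideals which are defined for every real root and do not depend on the orientation. Combining a change of orientation with reflections goes back to Kac \cite{Ka}; see \cite{SV} for Hall algebras and \cite{BL} for quantized quiver varieties. Our $p$-adic ideal is built from principal value integrals in the spirit of \cite{La}, the simplest of which has the shape of the monopole formula of \cite{CHZ}. Products over roots similar to ours occur for zero-dimensional quiver varieties of type $A$ in \cite{DS}.

Section~\ref{sec:roots} fixes notation and attaches numerical data to a real root. In Section~\ref{sec:b} we compute $b_f$. In Section~\ref{sec:reg} we construct the $p$-adic ideal and determine it. Section~\ref{sec:app} contains the proof of the conjecture, its consequences and an example.

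\section{Semi-Invariants for Real Schur Roots}\label{sec:roots}

\subsection{Generalities on semi-invariants}
Let $Q$ be a finite quiver without loops. We write $\alpha_i\in\Z^{Q_0}$ for the simple roots,
\[ \langle a,b\rangle=\sum_i a_ib_i-\sum_{i\to j}a_ib_j,\qquad (a,b)=\langle a,b\rangle+\langle b,a\rangle, \]
and $r_i(a)=a-(a,\alpha_i)\alpha_i$ for the simple reflections. For a dimension vector $d$, the group $G=\prod_i\GL_{d_i}$ acts on $V=\bigoplus_{i\to j}\Hom(\C^{d_i},\C^{d_j})$ by base change. Both are defined over $\Q$.

A \textbf{weight} is a linear form $\theta:\Z^{Q_0}\to\Z$ with $\theta(d)=0$. We put $\theta_i=\theta(\alpha_i)$ and identify $\theta$ with the character $\prod_i(\det g_i)^{\theta_i}$ of $G$, and with its differential. The character $\det(g|V)$ is the weight
\[ \kappa(b)=\langle b,d\rangle-\langle d,b\rangle. \]

The vector $d$ is a \textbf{real Schur root} if some $M\in V$ has $\mathrm{End}(M)=\C$ and $\mathrm{Ext}^1(M,M)=0$. Then $d$ is a positive real root \cite{Ka}, and the orbit $O$ of $M$ is open and isomorphic to $G/\mathbb{G}_m$. We choose $M\in O(\Q)$. Each weight $\theta$ defines an invertible function on $O$ by $f_\theta(gM)=\prod_i(\det g_i)^{\theta_i}$. Up to scalars, the \textbf{semi-invariants} are those $f_\theta$ which are polynomials on $V$.

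\subsection{Reflection Sequences}\label{sec:refl}
Let $d$ be a positive real root. If $d$ is not simple, then $(d,d)=2$ shows that $(d,\alpha_i)>0$ for some $i$, and $r_id$ is a smaller positive root. We can thus fix vertices $i_1,\dots,i_m$ such that
\[ d^{(0)}=d,\qquad c_t:=(d^{(t-1)},\alpha_{i_t})>0,\qquad d^{(t)}=r_{i_t}d^{(t-1)}, \]
where $d^{(m)}$ is the first simple root in the sequence. Put $\beta_t=r_{i_1}\cdots r_{i_{t-1}}\alpha_{i_t}$. Then $(d,\beta_t)=c_t$, and $d,\beta_t$ are linearly independent.

\begin{defi}
For a weight $\theta$, let $N_t=|\theta(\beta_t)|$. If $N_t\neq0$, let $\epsilon_t$ be the sign of $\theta(\beta_t)$ and put
\[ a_t=-\langle d,\beta_t\rangle\ \text{ if }\epsilon_t=1,\qquad a_t=-\langle\beta_t,d\rangle\ \text{ if }\epsilon_t=-1. \]
\end{defi}

In both cases we have
\begin{equation}\label{eq:shift}
\epsilon_t\,(s\theta+\kappa/2)(\beta_t)-c_t/2=N_ts+a_t .
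\end{equation}
The following lemma will remove one false candidate for a pole.

\begin{lem}\label{lem:conic}
There is no $e\in\N^{Q_0}$ of the form $e=ud+b\beta_t$, with $u,b\in\Q$ and $b>0$, such that $(e,d-e)=bc_t$.
\end{lem}

\begin{proof}
Write $\beta=\beta_t$ and $c=c_t$. The equation says that $\langle e,e\rangle=u$, that is, $u^2+cub+b^2=u$. Thus $u$ is an integer, and $b>0$ forces $u<0$. Hence $c\geq3$ and $\tau^{-1}<b/|u|<\tau$, where $\tau>1$ satisfies $\tau+\tau^{-1}=c$.

The recursion $\gamma_0=\beta$, $\gamma_1=d$, $\gamma_{l+1}+\gamma_{l-1}=c\gamma_l$ defines distinct real roots $\gamma_l$ for $l\in\Z$, and
\[ (\tau-\tau^{-1})\gamma_l=\tau^l(d-\tau^{-1}\beta)-\tau^{-l}(d-\tau\beta). \]
Let $w=r_{i_1}\cdots r_{i_{t-1}}$. Then $w^{-1}\beta=\alpha_{i_t}$, while $w^{-1}d=d^{(t-1)}$ has a positive coordinate at another vertex. Looking at this coordinate, we see that the root $w^{-1}\gamma_l$ has the sign of $l$. Since $w$ changes the sign of only finitely many roots, $\gamma_l$ has the sign of $l$ for $|l|\gg0$. Letting $l\to\pm\infty$ gives $d-\tau^{-1}\beta\geq0$ and $d-\tau\beta\geq0$. Now $-e$ is a positive combination of these two vectors, so $e=0$. This contradicts $b>0$.
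\end{proof}

Both of our inductions use the following \textbf{reduction at a source}. Suppose that $i=i_1$ is a source. Put $k=d_i$, $W=\bigoplus_{i\to j}\C^{d_j}$ and $n=\dim W$, so that $c:=c_1=2k-n$ and $k\leq n$. Write
\[ G=\GL_k\times G',\qquad V=H\times V',\qquad H=\Hom(\C^k,W). \]
Let $Q^\sharp$ be obtained by reversing the arrows at $i$, and let $d^\sharp=r_id$. Then
\[ G^\sharp=\GL_{n-k}\times G',\qquad V^\sharp=H^\sharp\times V',\qquad H^\sharp=\Hom(W,\C^{n-k}). \]
Transposition identifies $H^\sharp$ with $\Hom(\C^{n-k},W^*)$, so everything said about $H$ has a version for $H^\sharp$. For a linear form $\sigma$ we put $\sigma^\sharp=\sigma\circ r_i$. Then $\sigma_i^\sharp=-\sigma_i$, and
\begin{equation}\label{eq:sharp}
\sigma^\sharp(Y)=\sigma(Y)+\sigma_i\,\tr(Y|W)\qquad\text{for }Y\in\mathrm{Lie}\,G'.
\end{equation}
Vertices of dimension zero are kept. The case $n=k$ is allowed, with the convention that an empty minor equals $1$.

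\section{Computation of the Bernstein--Sato Polynomial}\label{sec:b}

Recall that $b_f$ is the monic generator of the ideal of all $b\in\C[s]$ such that $P(s)f^{s+1}=b(s)f^s$ for some $P\in\D[s]$, where $\D=\D(V)$ is the Weyl algebra. Until Theorem~\ref{thm:b}, $d$ is any positive real root.

\subsection{An Ideal Independent of the Orientation}
For $X\in\mathrm{Lie}\,G$, define $\hat X\in\D$ by
\[ (\hat X\phi)(x)=\tfrac{d}{dt}\big|_{t=0}\det(e^{tX}|V)^{-1/2}\phi(e^{-tX}x). \]
For a weight $\theta$, let $\D^\theta$ be the space of all $P\in\D$ with $[\hat X,P]=-\theta(X)P$ for all $X$. It contains the semi-invariants of weight $\theta$.

Let $S$ be the ring of polynomial functions on the space of complex linear forms vanishing on $d$. Let $\LL$ be its fraction field, and let $\sigma$ be the tautological $S$-valued linear form. We set
\[ \mathcal N=(\D\otimes\LL)\Big/\sum_X(\D\otimes\LL)\big(\hat X+\sigma(X)\big). \]

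\begin{defi}
Let $\mathfrak a(Q,d,\theta)\subset\mathcal N$ be the $S$-span of the classes of all products $P'P$ with $P\in\D^\theta$ and $P'\in\D^{-\theta}$.
\end{defi}

Reversing an arrow replaces a summand of $V$ by its dual. The Fourier transform in that summand is a $G$-equivariant isomorphism of Weyl algebras. It preserves the $\hat X$, because these are the symmetrized quadratic operators. Hence $\mathcal N$, the class $\bar1$ and $\mathfrak a(Q,d,\theta)$ do not depend on the orientation.

\subsection{Operators on a Grassmannian}
Consider a reduction at a source. The ring $A=\bigoplus_{u\geq0}A_u=\C[H]^{\SL_k}$ is generated by the maximal minors $p_J\in A_1$. Write $\partial_J$ for the corresponding minors in the partial derivatives. An element $X\in\mathfrak{gl}_k$ acts on $A_u$ by $\hat X=(u+n/2)\tr X$. Accordingly, we regard $S$ as an algebra over the polynomial ring $\C[u]$ through $u=-\sigma_i-n/2$.

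Let $\D(H)_a$ be the space of $\SL_k$-invariant operators of degree $ka$. Let $\E_a$ be the $\C[u]$-module of families of maps $(A_u\to A_{u+a})_{u\gg0}$ induced by $\D(H)_a[u]$, where two families are identified if they agree for large $u$. The equality $\mathrm{Gr}_k(W)=\mathrm{Gr}_{n-k}(W^*)$ gives an $\SL(W)$-equivariant isomorphism $A\cong A^\sharp$ which sends $p_J$ to the complementary minor, up to sign.

\begin{lem}\label{lem:grass}
\begin{itemize}
\item[(i)] For $a\geq0$ we have $\E_a=\E_a^\sharp$ and
\[ \E_{-a}=\prod_{l=0}^{a-1}\prod_{j=n-k}^{k-1}(u-l+j)\cdot\E_{-a}^\sharp. \]
\item[(ii)] Let $\mathcal N_H$ be the quotient of $\D(H)\otimes\C(u)$ by the left ideal generated by all $\hat X-(u+n/2)\tr X$. Then $\mathcal N_H^{\GL_k}\cong\E_0\otimes_{\C[u]}\C(u)$, compatibly with the maps from $\D(H)_0$. The analogous statement holds for $H^\sharp$.
\end{itemize}
\end{lem}

\begin{proof}
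(i) Apply the first fundamental theorem for $\SL_k$ to symbols. It shows that $\D(H)_a$ is generated over $U(\mathfrak{gl}(W))$ by the products of $a$ minors $p_J$, and $\D(H)_{-a}$ by the products of $a$ minors $\partial_J$. The centre of $\mathfrak{gl}(W)$ acts by a polynomial in $u$. This gives the first equality.

By Pieri's rule there is, up to a scalar, only one $\SL(W)$-equivariant map $\bigwedge^kW\otimes A_u\to A_{u-1}$. Thus $\partial_J$ and its counterpart for $H^\sharp$ are proportional on $A_u$, with a factor independent of $J$. Cayley's identity
\[ \partial_J\,p_J^u=u(u+1)\cdots(u+k-1)\,p_J^{u-1}, \]
together with its version for $n-k$, shows that this factor is $\prod_{j=n-k}^{k-1}(u+j)$. The second equality follows.

(ii) Both spaces are quotients of $\D(H)_0\otimes\C(u)$, and the left ideal kills $A_u$. It remains to show that an element $P\in\D(H)_0[u]$ which kills $A_u$ for $u\gg0$ has class $\bar P=0$.

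The open set $p_J\neq0$ is $\GL_k\times\mathbb A$, where $\mathbb A$ is an affine chart of the Grassmannian. There $\bar P$ is the element of $\D(\mathbb A)[u]$ given by $\phi\mapsto p_J^{-u}P(p_J^u\phi)$. It vanishes, since $p_J^u\phi\in A_u$ for $u\gg0$. Thus $\bar P$ is killed by all products of sufficiently many $p_J$.

The operator $\sum_J\partial_Jp_J$ is $\GL(W)$-invariant, so it lies in the image of $U(\mathfrak{gl}_k)$ \cite{Ho89}. Hence it acts on $p_{J_1}\cdots p_{J_l}\bar P$ by $\gamma(u+l)$, for a fixed polynomial $\gamma$. Applying the operator to $1\in A_0$ shows that $\gamma\neq0$. Therefore $p_{J_1}\cdots p_{J_l}\bar P$ vanishes as soon as every $p_J$ kills it. Descending induction on $l$ gives $\bar P=0$.
\end{proof}

\subsection{The Product Formula}

\begin{prop}\label{prop:a}
For every positive real root $d$ and every weight $\theta$, we have $\mathfrak a(Q,d,\theta)=S\,b_\theta\bar1$, where
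\[ b_\theta=\prod_{t:\,N_t\neq0}\ \prod_{j=1}^{c_t}\ \prod_{l=0}^{N_t-1}\big(\epsilon_t\sigma(\beta_t)-c_t/2+j+l\big). \]
\end{prop}

\begin{proof}
We use induction on $m$. If $d$ is simple, then $V=0$ and $\mathcal N=\LL$, and the claim holds. Otherwise we may assume that $i=i_1$ is a source.

By Lemma~\ref{lem:grass}(ii) and complete reducibility, $\mathcal N^{\GL_k}$ is the quotient of $(\E_0\otimes\D(V'))\otimes_{\C[u]}\LL$ by the left ideal generated by the elements $\hat Y+\sigma(Y)$ with $Y\in\mathrm{Lie}\,G'$. The identity of $W$ acts on $A_u$ by $k\sigma_i$ and on $A_u^\sharp$ by $-(n-k)\sigma_i$. Since the actions of $\mathfrak{sl}(W)$ agree, we get
\[ \hat Y^\sharp=\hat Y-\sigma_i\,\tr(Y|W). \]
By \eqref{eq:sharp}, this means $\hat Y^\sharp+\sigma^\sharp(Y)=\hat Y+\sigma(Y)$. We obtain an isomorphism $\mathcal N^{\GL_k}\cong(\mathcal N^\sharp)^{\GL_{n-k}}$ which preserves $\bar1$.

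Again by complete reducibility, $\D^{\pm\theta}[u]$ maps onto the space of elements of $\E_{\mp\theta_i}\otimes\D(V')$ of weight $\pm\theta$ for $G'$. Such elements shift $\sigma_i$ by $\pm\theta_i$. By the formula for $\hat Y^\sharp$, having weight $\pm\theta$ for the $\hat Y$ is therefore the same as having weight $\pm\theta^\sharp$ for the $\hat Y^\sharp$.

Lemma~\ref{lem:grass}(i) now shows that $\mathfrak a(Q,d,\theta)=\rho\cdot\mathfrak a(Q^\sharp,d^\sharp,\theta^\sharp)$, where $\rho=1$ if $\theta_i=0$. If $\theta_i>0$, the factor $P$ lowers the degree from $u$ to $u-\theta_i$. If $\theta_i<0$, the factor $P'$ lowers it from $u+|\theta_i|$ to $u$. Substituting $u=-\sigma_i-n/2$ gives in both cases
\[ \rho=\pm\prod_{j=1}^{c}\prod_{l=0}^{|\theta_i|-1}\big(\epsilon_1\sigma_i-c/2+j+l\big). \]
This is the factor of $b_\theta$ for $t=1$. The remaining factors are supplied by the induction hypothesis.
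\end{proof}

\begin{thm}\label{thm:b}
Let $d$ be a real Schur root and $f$ a non-constant semi-invariant of weight $\theta$. Then
\[ b_f(s)=\prod_{t:\,N_t\neq0}\ \prod_{j=1}^{c_t}\ \prod_{l=0}^{N_t-1}\Big(s+\frac{a_t+j+l}{N_t}\Big). \]
\end{thm}

\begin{proof}
We may assume $f=f_\theta$. Choose a basis $(\theta^{(h)})$ of the weight lattice and write $\sigma=\sum_hs_h\theta^{(h)}+\kappa/2$. The formal product $\mathbf f=\prod_hf_{\theta^{(h)}}^{s_h}$ on $O$ is killed by all $\hat X+\sigma(X)$, so $\bar1\mapsto\mathbf f$ defines a map of $\D\otimes\LL$-modules on $\mathcal N$.

Since $O$ is an orbit, every $P\in\D^\nu$ satisfies $P\mathbf f=c_P(\sigma)f_\nu\mathbf f$ for some $c_P\in S$. For $P\in\D^\theta$ and $P'\in\D^{-\theta}$ we get
\[ c_{P'P}=c_P\,c_{P'f}. \]
By Proposition~\ref{prop:a}, the polynomials $c_{P'f}$ therefore generate the ideal $b_\theta S$.

Now put $\sigma=s\theta+\kappa/2$, so that $\mathbf f$ becomes $f^s$. In an equation $P'(s)f^{s+1}=b(s)f^s$ we may replace $P'$ by its component in $\D^{-\theta}[s]$, because $G$ is reductive. Hence $b_f$ is proportional to the specialization of $b_\theta$, and \eqref{eq:shift} gives the formula.
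\end{proof}

\section{Regularized Integrals of Matrix Coefficients}\label{sec:reg}

Let $F$ be a finite extension of $\Q_p$, with valuation ring $\oo$, uniformizer $\varpi$ and residue field of order $q$. In this section $V$, $G$, $H$ and $W$ denote the sets of $F$-points. Put $\bar G=G/F^\times$ and $K=\prod_i\GL_{d_i}(\oo)$. Haar measures on groups give volume one to the standard maximal compact subgroups. Let $R$ be a Laurent polynomial ring over $\C$ and $\K$ its fraction field.

\subsection{Summation on a Lattice}
Let $L$ be a lattice. We call $a:L\to\K$ \textbf{summable} if there is a finitely supported $p:L\to\K$ with $\sum p\neq0$ such that the convolution $p*a$ is finitely supported. We then define
\[ {\sum}^*a=\sum(p*a)\Big/\sum p. \]
This does not depend on $p$, and it is linear and invariant under translations.

\begin{lem}\label{lem:fubini}
Let $\pi:L\to L'$ be a surjection of lattices. Suppose that $a$ and its restrictions to all fibres of $\pi$ are summable, and let $a'(\mu')$ be the sum over the fibre of $\mu'$. Then $a'$ is summable and $\sum^*a'=\sum^*a$.
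\end{lem}

\begin{proof}
By linearity and translation invariance, $(\pi_*p)*a'=(p*a)'$.
\end{proof}

\subsection{The Pairing}
In this subsection $d$ is any non-zero dimension vector.

\begin{defi}
A \textbf{generic character} for $d$ is a family of homomorphisms $\chi_i:F^\times\to R^\times$, smooth and complex valued on $\oo^\times$, such that the products $\chi_b=\prod_i\chi_i^{b_i}$ satisfy $\chi_d=1$, and $\chi_b(\varpi)\notin\C$ for $b\notin\Z d$.
\end{defi}

We fix such a family and write $\chi(g)=\prod_i\chi_i(\det g_i)$ for $g\in\bar G$.

Let $L=\bigoplus_i\Z^{d_i}/\Z(1,\dots,1)$. The Cartan decomposition assigns to $g\in\bar G$ the unique $\mu=\inv(g)\in L$, weakly decreasing at each vertex, with $g\in K\varpi^\mu K$. We call such $\mu$ dominant. For $0<e<d$, let $\lambda_e\in L$ have $e_i$ ones followed by zeros at the vertex $i$. Sorting all entries of a dominant $\mu$ together gives a unique expression
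\[ \mu=\sum_e\ell_e(\mu)\lambda_e,\qquad \ell_e(\mu)\in\N, \]
in which the $e$ with $\ell_e(\mu)>0$ form a chain. For such $e$, the number $\ell_e(\mu)$ is the gap between the entries selected by $\lambda_e$ and all other entries. We put
\[ \zeta_e=q^{(e,d-e)/2}\chi_e(\varpi)\neq1. \]

Let $\mathcal A$ be the space of locally constant functions $\varphi:\bar G\to\K$ for which there is $C\geq1$ with
\[ \varphi(v\varpi^{\mu+\lambda_e}v')=q^{-\sum_ie_i(d_i-e_i)}\,\zeta_e\;\varphi(v\varpi^\mu v') \]
for all $v,v'\in K$, all $e$ and all dominant $\mu$ with $\ell_e(\mu)\geq C$. For any locally constant $\varphi$, let $a_\varphi(\mu)$ be its integral over $\{\inv(g)=\mu\}$.

\begin{lem}\label{lem:reg}
For $\varphi\in\mathcal A$, the function $a_\varphi$ is summable. The number $\int^*\varphi:=\sum^*a_\varphi$ does not change if $\varphi$ is translated on the left or on the right.
\end{lem}

\begin{proof}
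If $\ell_e(\mu)\geq1$, adding $\lambda_e$ multiplies the volume of $K\varpi^\mu K$ by $q^{\sum_ie_i(d_i-e_i)}$. Hence
\begin{equation}\label{eq:geom}
a_\varphi(\mu+\lambda_e)=\zeta_e\,a_\varphi(\mu)\qquad\text{if }\ell_e(\mu)\geq C.
\end{equation}
On the cone belonging to a fixed chain, $a_\varphi$ is thus a finite sum of multiple geometric series with ratios $\zeta_e$. So it is summable.

Fix $h\in G$ and put $\delta(g)=\inv(h^{-1}g)-\inv(g)$. At each vertex, the sum of the $j$ smallest Cartan exponents of $y\varpi^\mu$ is
\[ \min_{|J|=j}\Big(\sum_{r\in J}\mu_r+v_J(y)\Big), \]
where $v_J(y)$ is the valuation of the exterior product of the columns $J$ of $y$. For $y\in h^{-1}K$ the $v_J(y)$ are bounded, so $\delta$ takes finitely many values. If $\ell_e(\mu)$ is large, a minimizing $J$ contains as few as possible of the indices selected by $\lambda_e$. Therefore $\inv(y\varpi^{\mu+\lambda_e})=\inv(y\varpi^\mu)+\lambda_e$.

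It follows that $\varphi_\nu=\varphi\cdot1_{\{\delta=\nu\}}$ lies in $\mathcal A$ for each $\nu$. Since
\[ a_{\varphi(h\,\cdot)}(\mu)=\sum_\nu a_{\varphi_\nu}(\mu-\nu), \]
left invariance follows. For right translations use rows instead of columns.
\end{proof}

Let $\Sch(V)$ be the $R$-module of locally constant, compactly supported functions $V\to R$. We put
\[ (g\phi)(x)=|\det(g|V)|^{-1/2}\phi(g^{-1}x),\qquad(\phi\,|\,\psi)=\int_V\phi\psi . \]

\begin{lem}\label{lem:coeff}
For $\phi,\psi\in\Sch(V)$, the function $g\mapsto(g\phi\,|\,\psi)\chi(g)$ lies in $\mathcal A$.
\end{lem}

\begin{proof}
The $K$-orbits of $\phi$ and $\psi$ are finite, and their members are finite sums of products of functions of single matrix entries. In one variable, the integral $\int|t|^{-1/2}\phi(x/t)\psi(x)\,dx$ equals $|t|^{1/2}\psi(0)\int\phi$ for small $|t|$, and $|t|^{-1/2}\phi(0)\int\psi$ for large $|t|$. So when $\ell_e(\mu)$ is large, adding $\lambda_e$ produces a factor $q^{-1/2}$ for each matrix entry on which $\lambda_e$ has non-zero weight. The number of these entries is $2\sum_ie_i(d_i-e_i)-(e,d-e)$.
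\end{proof}

\begin{defi}
We put
\[ B(\phi,\psi)=\int_{\bar G}^*(g\phi\,|\,\psi)\,\chi(g)\,dg, \]
and we let $\mathfrak b(Q,d,\chi)\subset\K$ be the $R$-span of all these values.
\end{defi}

By Lemma~\ref{lem:reg},
\begin{equation}\label{eq:equiv}
B(h\phi,\psi)=\chi(h)^{-1}B(\phi,\psi),\qquad B(\phi,h\psi)=\chi(h)B(\phi,\psi).
\end{equation}
When an arrow is reversed, apply the Fourier transform in that summand to $\phi$, and the transform for the inverse additive character to $\psi$. This preserves $(g\phi\,|\,\psi)$. Hence $\mathfrak b(Q,d,\chi)$ does not depend on the orientation.

\subsection{Integration over the Group at a Source}
Let $d$ be a positive real root again, and consider a reduction at a source. Put $\eta=\chi_i$ and $y=\eta(\varpi)$, which is transcendental over $\C$. Let $H^\circ\subset H$ be the set of injective maps. For complex valued $\phi\in\Sch(H)$ and $x\in H^\circ$, define
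\[ T_\eta\phi(x)=\int_{\GL_k(F)}\phi(xg)\,|\det g|^{n/2}\,\eta(\det g)\,dg . \]
This is a formal Laurent series in $y$. We shall see that it is rational, and we then extend $T_\eta$ linearly. It depends only on the exterior product of the columns of $x$.

Let $I(\eta)$ be the $R$-module of locally constant functions $\xi$ on the set of non-zero decomposable vectors in $\bigwedge^kW$ which satisfy
\[ \xi(tp)=\eta(t)^{-1}|t|^{-n/2}\xi(p). \]
The group $\GL(W)$ acts by $(h\xi)(p)=|\det h|^{-k/2}\xi(h^{-1}p)$, and $T_\eta$ is equivariant. We pair $I(\eta)$ with $I(\eta^{-1})$ by
\[ [\xi,\xi']=\int_{\GL_n(\oo)}\xi(vp_0)\,\xi'(vp_0)\,dv, \]
where $p_0$ is a standard basis vector.

If $\eta$ is ramified, put $J(\eta)=I(\eta)$ and $L_k(\eta)=1$. If $\eta$ is unramified, let $J(\eta)$ be the $R$-span of the $\GL(W)$-translates of the function $\xi_0$ equal to $1$ on primitive vectors, and put
\[ L_k(\eta)=\prod_{j=0}^{k-1}(1-q^{j-n/2}y)^{-1}. \]
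The unramified case of the next lemma rests on Howe's description of spherical vectors \cite{Ho79} and on Tamagawa's identity. We include the short argument.

\begin{lem}\label{lem:source}
\begin{itemize}
\item[(i)] $T_\eta\big(\Sch(H)\big)=L_k(\eta)J(\eta)$.
\item[(ii)] There is a constant $C_k>0$ such that, for all $\phi,\psi\in\Sch(H)$,
\[ \int^*_{\GL_k(F)}(g\phi\,|\,\psi)\,\eta(\det g)\,dg=C_k\,[T_\eta\phi,T_{\eta^{-1}}\psi]. \]
\end{itemize}
\end{lem}

The regularized integral in (ii) is the one for two vertices joined by $n$ arrows, with dimension vector $(k,1)$ and generic character $(\eta,\eta^{-k})$.

\begin{proof}
Write $\equiv$ for congruence modulo the $\K$-span of all $g\phi-\eta(\det g)^{-1}\phi$ with $g\in\GL_k(F)$. The map $T_\eta$ kills these differences. By averaging, it suffices to consider $\phi$ with $\phi(xg)=\eta(\det g)^{-1}\phi(x)$ for $g\in\GL_k(\oo)$.

Suppose that $\eta$ is ramified. The stabilizer in $\GL_k(\oo)$ of a non-injective $x$ contains elements of every unit determinant, so $\phi(x)=0$. Thus $\phi\in\Sch(H^\circ)$. Local sections of the principal bundle $H^\circ\to\mathrm{Gr}_k(W)$ show that $T_\eta(\Sch(H^\circ))=I(\eta)$.

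Suppose that $\eta$ is unramified. Two surjections from $\oo^k$ onto a finite module differ by an element of $\GL_k(\oo)$. Hence, for a small lattice $\Lambda_0\subset W$, the value $\phi(x)$ depends only on the lattice $x\oo^k+\Lambda_0$, and it vanishes unless this lattice lies in a fixed larger one. By M\"obius inversion, $\phi$ is a linear combination of the indicator functions of the sets $\{x\oo^k\subset\Lambda\}$, for lattices $\Lambda\subset W$. Up to scalars, these are the $\GL(W)$-translates of the indicator function $\phi_0$ of the integral matrices.

Let $\phi_1\in\Sch(H^\circ)$ be the indicator function of the integral matrices which are injective modulo $\varpi$. M\"obius inversion over the lattices between $\oo^k$ and $\varpi^{-1}\oo^k$ gives
\[ \phi_1\equiv\sum_{j=0}^k(-1)^jq^{\binom j2}\binom kj_{\!q}(q^{-n/2}y)^j\,\phi_0=L_k(\eta)^{-1}\phi_0 . \]
Since $T_\eta\phi_1=\xi_0$, this proves (i).

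In both cases we have also shown that every $\phi$ is congruent to an element of $\K\otimes_R\Sch(H^\circ)$. The same holds for $\psi$ with $\eta^{-1}$ in place of $\eta$. By \eqref{eq:equiv}, it is therefore enough to prove (ii) for $\phi,\psi\in\Sch(H^\circ)$. The integrand then has compact support, and the left side is $\int_{H^\circ}(T_\eta\phi)\psi$. Write $x=vx_0g$ with $v\in\GL_n(\oo)$, $g\in\GL_k(F)$ and $x_0$ the standard inclusion. Then $dx=C_k|\det g|^n\,dv\,dg$, and (ii) follows.
\end{proof}

\begin{prop}\label{prop:b}
Let $d$ be a positive real root, $\chi$ a generic character, and $y_t=\chi_{\beta_t}(\varpi)$. Then $\mathfrak b(Q,d,\chi)$ is generated by
\[ \prod_{t:\ \chi_{\beta_t}\ \mathrm{unramified}}\ \ \prod_{j=1}^{c_t}\frac1{(1-q^{c_t/2-j}y_t)(1-q^{c_t/2-j}y_t^{-1})}. \]
\end{prop}

\begin{proof}
If $d$ is simple, then $V$ and $\bar G$ are trivial and $\mathfrak b=R$. Otherwise we may assume that $i=i_1$ is a source. The formula $\chi_b^\sharp=\chi_{r_ib}$ defines a generic character for $d^\sharp$. Extend $T_{\eta^{\pm1}}$ to $\Sch(V)=\Sch(H)\otimes_R\Sch(V')$ by the identity on the second factor, and extend $[\ ,\ ]$ by the pairing on $V'$.

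Apply Lemma~\ref{lem:fubini} to the projection of $L$ which forgets the vertex $i$. Its kernel is $\Z^k$. The integral over a double coset of $G'$ is a finite sum, so Lemma~\ref{lem:source}(ii) computes the sums over the fibres. We find
\begin{equation}\label{eq:partial}
B(\phi,\psi)=C_k\int^*_{G'/F^\times}[hT_\eta\phi,T_{\eta^{-1}}\psi]\,\chi(h)\,dh .
\end{equation}

Now do the same for $Q^\sharp$. Transposition replaces $g\in\GL_{n-k}(F)$ by its inverse transpose, and $\chi_i^\sharp=\eta^{-1}$. So the character which occurs for $\Hom(F^{n-k},W^*)$ is again $\eta$. The isomorphism $\bigwedge^{n-k}W^*\cong\bigwedge^kW\otimes(\det W)^{-1}$ identifies $I^\sharp(\eta^{\pm1})$ with $I(\eta^{\pm1})$, and it preserves $[\ ,\ ]$. The action of $h\in\GL(W)$ on $I^\sharp(\eta)$ is
\[ (h\xi)(p)=|\det h|^{(n-k)/2}\,\xi(\det h\cdot h^{-1}p), \]
which is $\eta(\det h)^{-1}$ times its action on $I(\eta)$. In particular $J^\sharp(\eta^{\pm1})=J(\eta^{\pm1})$. For $h\in G'$ we have $\chi^\sharp(h)=\chi(h)\,\eta(\det(h|W))$, so the two twists cancel.

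Thus, up to a non-zero constant, $B$ and $B^\sharp$ are given by the same expression \eqref{eq:partial}. Lemma~\ref{lem:source}(i) now yields
\[ \mathfrak b(Q,d,\chi)=\frac{L_k(\eta)L_k(\eta^{-1})}{L_{n-k}(\eta)L_{n-k}(\eta^{-1})}\ \mathfrak b(Q^\sharp,d^\sharp,\chi^\sharp). \]
The quotient is $1$ if $\eta$ is ramified. Otherwise it is the factor for $t=1$, because $\{j-n/2: n-k\leq j<k\}=\{c/2-j:1\leq j\leq c\}$. We conclude by induction.
\end{proof}

\section{The Monodromy Conjecture and Applications}\label{sec:app}

\subsection{Poles of the Local Zeta Functions}
Let $d$ be a real Schur root and $f=f_\theta$ a non-constant semi-invariant. For a Schwartz--Bruhat function $\Phi:V(F)\to\C$ and a character $\omega$ of $\oo^\times$, Igusa's zeta function is the meromorphic continuation of
\[ Z_\Phi(s,\omega)=\int_{V(F)}\Phi(x)\,\omega(\mathrm{ac}\,f(x))\,|f(x)|^s\,dx,\qquad\mathrm{Re}\,s>0, \]
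where $\mathrm{ac}(t)=t\varpi^{-\mathrm{val}(t)}$. Multiplying $f$ by a scalar does not affect its poles.

\begin{thm}\label{thm:main}
Let $s_0$ be a pole of $Z_\Phi(s,\omega)$. Then there are $t$ with $N_t\neq0$ and $\omega^{N_t}=1$, and $j\in\{1,\dots,c_t\}$, such that
\[ \mathrm{Re}\,s_0=-\frac{a_t+j}{N_t}. \]
In particular, $\mathrm{Re}\,s_0$ is a root of $b_f$, so the strong monodromy conjecture holds for $f$.
\end{thm}

\begin{proof}
Since $d$ is indivisible, the group ring $R=\C[\Z^{Q_0}/\Z d]$ is a Laurent polynomial ring. Write its monomials as $z^b$. Define a generic character by $\chi_b(\varpi)=z^b$ and $\chi_b|_{\oo^\times}=\omega^{\theta(b)}$. Let $z(s)$ be the complex point of $\mathrm{Spec}\,R$ with $z^b=q^{-(s\theta+\kappa/2)(b)}$.

\emph{Step 1: the zeta function is a value of $B$.} By Hilbert's Theorem 90, $g\mapsto gM$ identifies $\bar G$ with $O(F)$. Under this identification $dx$ is a constant multiple of $|\det(g|V)|\,dg$. Put
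\[ Z(z)=\int_{\bar G}\Phi(gM)\,|\det(g|V)|^{1/2}\chi(g)\,dg . \]
Up to a constant, $Z(z(s))=Z_\Phi(s,\omega)$. Small positive and negative powers of the absolute values of the rational functions $f_\nu$ are locally integrable. By H\"older's inequality, $Z(z)$ therefore converges absolutely and is holomorphic on an open set $U$ containing all $z(s)$ with $\mathrm{Re}\,s\geq0$.

Let $\phi$ be the indicator function of $K_1M$, where $K_1\subset K$ is a compact open subgroup on which $\chi$ is trivial. For $z\in U$, substituting $x=hM$ and using Fubini's theorem shows that
\[ \int_{\bar G}(g\phi\,|\,\Phi)\,\chi(g)\,dg \]
converges absolutely to a fixed non-zero multiple of $Z(z)$. An absolutely convergent sum is multiplicative under convolution with a finitely supported function, so it agrees with the regularized sum. Hence $Z$ is a constant multiple of the rational function $B(\phi,\Phi)$. Write $B(\phi,\Phi)=A/D$ with $A,D\in R$ coprime. Then $D$ has no zero on $U$.

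\emph{Step 2: a first bound on $D$.} If $(g\phi\,|\,\Phi)\neq0$, then $g$ moves a point of $K_1M$ into the support of $\Phi$, so $\prod_i|\det g_i|^{\theta_i}$ is bounded above. In other words, $\sum_e\ell_e(\mu)\theta(e)$ is bounded below on the support of the function $a$ whose sum is $B(\phi,\Phi)$. If $\theta(e)<0$, then \eqref{eq:geom} forces $a(\mu)=0$ whenever $\ell_e(\mu)\geq C$. So no geometric series with ratio $\zeta_e$ occurs, and
\[ D\ \text{ divides }\prod_{0<e<d,\ \theta(e)\geq0}\big(1-q^{(e,d-e)/2}z^e\big). \]

\emph{Step 3: a second bound on $D$.} Since $s_0$ is a pole, some irreducible factor $D_0$ of $D$ vanishes at $z(s_0)$. By Proposition~\ref{prop:b}, $D_0$ divides $1-q^xz^{\beta_t}$ for some $t$ with $\omega^{N_t}=1$ and some $x\in\{-c_t/2,\,-c_t/2+1,\dots,c_t/2\}$. In particular, $D_0$ is a binomial in a monomial whose exponent is proportional to $\beta_t$ modulo $d$. If $N_t=0$, this monomial is constant along $z(s)$. Then $D_0$ vanishes at $z(0)\in U$, which is impossible. So $N_t\neq0$.

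The set of possible $x$ is symmetric. Hence $D_0$ divides $1-q^{c_t/2-j}z^{\epsilon_t\beta_t}$ for some $j\in\{0,\dots,c_t\}$. Taking absolute values at $z(s_0)$ and using \eqref{eq:shift}, we get
\[ N_t\,\mathrm{Re}\,s_0+a_t+j=0 . \]

\emph{Step 4: $j\neq0$.} By Step 2, $D_0$ also divides $1-q^{(e,d-e)/2}z^e$ for some $0<e<d$ with $\theta(e)\geq0$. Therefore $e\equiv b\,\epsilon_t\beta_t$ modulo $\Q d$ for some rational $b\neq0$, and $\theta(e)\geq0$ gives $b>0$. Comparing absolute values on the zero set of $D_0$ gives $(e,d-e)=b(c_t-2j)$. If $j=0$, this contradicts Lemma~\ref{lem:conic}, applied to $e$ if $\epsilon_t=1$ and to $d-e$ if $\epsilon_t=-1$.

This proves the formula. By Theorem~\ref{thm:b}, with $l=0$, the number $-(a_t+j)/N_t$ is a root of $b_f$.
\end{proof}

\subsection{Consequences}
Denef's holomorphy conjecture \cite{De} states that $Z_\Phi(s,\omega)$ is holomorphic unless the order of $\omega$ divides the order of a monodromy eigenvalue of $f$.

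\begin{cor}
The eigenvalues of the local monodromies of $f$ at the points of $f^{-1}(0)$ are exactly the $N_t$-th roots of unity, for $N_t\neq0$. The holomorphy conjecture holds for $f$.
\end{cor}

\begin{proof}
The eigenvalues are the numbers $\exp(2\pi i s)$ with $b_f(s)=0$ \cite{Ma}. In Theorem~\ref{thm:b}, the index $l$ runs through all residues modulo $N_t$, which gives the first claim. If $Z_\Phi(s,\omega)$ has a pole, then the order of $\omega$ divides some $N_t\neq0$ by Theorem~\ref{thm:main}.
\end{proof}

A quiver linear free divisor \cite{BM} is the complement of $O$ in $V$, for a real Schur root such that the determinant of the infinitesimal action of $G/\mathbb G_m$ is reduced. This determinant is a semi-invariant of weight $\kappa$.

\begin{cor}
The strong monodromy conjecture holds for every quiver linear free divisor. Its Bernstein--Sato polynomial is given by Theorem~\ref{thm:b} with $\theta=\kappa$.
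\end{cor}

\begin{rem}
Two questions are not settled here. We do not prove the refinement of the conjecture which bounds the order of a pole by the multiplicity of the corresponding root. We also do not treat dimension vectors whose open orbit consists of decomposable representations.
\end{rem}

\subsection{Example}
Let $Q$ be the wild quiver $1\rightrightarrows2\rightrightarrows3$ and $d=(4,8,1)$. A representation consists of two $8\times4$ matrices $x_1,x_2$ and two row vectors $y_1,y_2$ of length $8$. Let $f_1$ be the determinant of $(x_1\,|\,x_2)$, and let $f_2$ be the determinant of the $4\times4$ matrix with rows $y_ax_b$. The set $f_1f_2\neq0$ is a single orbit with scalar stabilizers, so $d$ is a real Schur root. The weights of $f_1$ and $f_2$ are $(-2,1,0)$ and $(-1,0,4)$.

The reflections at the source and at the sink both increase $d$, so we must start at the middle vertex. The sequence $(i_1,i_2,i_3)=(2,1,2)$ gives
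\[ (4,8,1)\mapsto(4,2,1)\mapsto(0,2,1)\mapsto(0,0,1). \]
For $f=f_1^{m_1}f_2^{m_2}$ we obtain the following data.
\[
\begin{array}{c|c|c|c|c}
t&\beta_t&c_t&\theta(\beta_t)&a_t\\ \hline
1&(0,1,0)&6&m_1&0\\
2&(1,2,0)&4&-m_2&0\\
3&(2,3,0)&2&-m_1-2m_2&6
\end{array}
\]
For $f=f_1$, Theorem~\ref{thm:b} gives $(s+1)\cdots(s+6)\cdot(s+7)(s+8)$, in agreement with Cayley's identity for an $8\times8$ determinant. For $f=f_1f_2$, it shows that $b_f$ is proportional to
\[ \prod_{j=1}^6(s+j)\prod_{j=1}^4(s+j)\cdot(3s+7)(3s+8)^2(3s+9)^2(3s+10). \]
By Theorem~\ref{thm:main}, every pole of $Z_\Phi(s,\omega)$ for $f_1f_2$ has real part in $\{-1,\dots,-6,-\tfrac73,-\tfrac83\}$, and there are no poles unless $\omega^3=1$.

\end{document}
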